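\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{On the Fuglede Conjecture in $\Z_p^3$ and in $\Z_p\times\Z_M$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Fuglede Conjecture for every set $E\subset\Z_p^3$ that does not lie on an algebraic curve of degree $O(|E|^{1/2})$, with no restriction on $p$ or on the size of $E$. The conjecture remains open for sets on such curves. We also prove that every tile of $\Z_p\times\Z_M$ is spectral, for all $M$, and that the converse holds when $M$ is a power of $p$ times an odd square-free number. The three-dimensional result rests on power sums modulo $p$ and on a lower bound for the degree of a curve containing a direction set.
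\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group and let $E\subset G$ be non-empty. For a character $\xi\in\widehat G$, put $\widehat E(\xi)=\sum_{x\in E}\xi(x)$. The characters in a set $A\subset\widehat G$ form an orthogonal basis of $L^2(E)$ precisely when two conditions are met.

\begin{itemize}
\item (Density) $|A|=|E|$.
\item (Orthogonality) $\widehat E(a-a')=0$ whenever $a,a'\in A$ are distinct.
\end{itemize}

\begin{definition} (Spectral Pair) When these conditions are met, we call $(E,A)$ a {\bf spectral pair}, $E$ a {\bf spectral set} and $A$ a {\bf spectrum} of $E$. \end{definition}

\begin{definition} (Tiling Pair) We call $(E,B)$ a {\bf tiling pair} if addition is a bijection from $E\times B$ to $G$. In that case $E$ is a {\bf tile} and $B$ is a {\bf complement} of $E$. \end{definition}

Fuglede (\cite{Fu74}) conjectured that spectral sets and tiles coincide in $\mathbb R^d$. Tao (\cite{T04}) refuted this by means of a spectral set in a vector space over $\Z_3$. Iosevich, Mayeli and Pakianathan (\cite{IMP17}) then showed that the conjecture is true in $\Z_p^2$ for every prime $p$. It is false in $\Z_p^4$ for every odd $p$ (\cite{A17}, \cite{FS20}, \cite{M20}), so for odd $p$ only dimension three is undecided. Tiles of $\Z_p^3$ are spectral (\cite{A17}), and the converse has been verified for $p\le7$ (\cite{A17}, \cite{FMV19}). See \cite{KMMS24} for an approach through weak tiling.

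The plane $\Z_p^2$ is also the first of the groups $\Z_p\times\Z_M$. For these the conjecture is known when $M$ is a power of $p$ (\cite{Z23}) and when $M=pq$ with $q$ prime (\cite{KS21}); see also \cite{FKS22}. There have been two recent advances for cyclic groups. Tan and Zhang (\cite{TZ26}) settled square-free orders. Prajapati (\cite{P26}) proved the Coven--Meyerowitz conjecture, which by \cite{L02} makes every tile of a cyclic group spectral. On the other hand, both implications fail in $\Z_{12}\times\Z_{60}$ (\cite{Z26}).

Let $\F$ be the algebraic closure of $\Z_p$. Curves are taken over $\F$ and may be reducible. The following theorem collects our results.

\begin{theorem}\label{main} There are absolute constants $c,C>0$ such that the following statements hold for every prime $p$.
\begin{itemize}
\item i) (Vanishing moments) If $E\subset\Z_p^3$ is spectral and does not tile, then $\sum_{x\in E}f(x)=0$ for every polynomial $f$ over $\F$ of degree at most $c|E|^{1/2}$.

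\item ii) (Fuglede Conjecture in $\Z_p^3$, off a curve) Suppose that $E\subset\Z_p^3$ lies on no curve of degree at most $C|E|^{1/2}$. Then $E$ is spectral if and only if it tiles.

\item iii) (Tiles are spectral) For every $M\ge1$, all tiles of $\Z_p\times\Z_M$ are spectral. If $p\nmid M$, then so are all tiles of $\Z_p^3\times\Z_M$.

\item iv) (Fuglede Conjecture in $\Z_p\times\Z_{p^an}$) Let $a\ge0$, and let $n$ be odd, square-free and prime to $p$. A subset of $\Z_p\times\Z_{p^an}$ is spectral if and only if it tiles.
\end{itemize}
\end{theorem}

\begin{remark} We have not settled the conjecture in $\Z_p^3$. What part ii) shows is that a counterexample, of any size, must be essentially one-dimensional. For comparison, $N$ points in general position lie on no curve of degree less than a constant times $N^{2/3}$. Part i) also disposes of every set $E\subset X\times Y\times Z$ with $|X|+|Y|+|Z|\le c|E|^{1/2}$, since a Lagrange polynomial isolates any one of its points. \end{remark}

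\begin{remark} Parts iii) and iv) build on the reductions in \cite{P26} and \cite{TZ26}. They are combined here with Theorem \ref{pgroup}, which handles the non-cyclic Sylow subgroup. By \cite{Z26}, the factor $\Z_p$ in part iii) cannot be replaced by an arbitrary cyclic group. Our proof of part iv) does not cover even $n$. \end{remark}

Throughout, $X\lesssim Y$ means that $X$ is at most an absolute constant times $Y$.

\section{Basic properties of spectra}

We identify $\Z_p^d$ with its dual through the dot product. Two facts from \cite{IMP17} will be used freely. First, for $\xi\ne0$ we have $\widehat E(\xi)=0$ if and only if the $p$ hyperplanes $x\cdot\xi=t$ contain equally many points of $E$. Second, a spectral set in $\Z_p^3$ has size $1$, $p^3$ or $mp$ with $1\le m\le p$. Note also that if $(E,A)$ is a spectral pair, then so is $(A,E)$, because a square matrix with orthogonal columns of equal length has orthogonal rows.

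\begin{lemma}\label{basic} (Lines and planes) Let $(E,A)$ be a spectral pair in $\Z_p^3$ such that $E$ does not tile. Then $|E|=|A|=mp$ with $2\le m\le p-1$. Each of $E$ and $A$ has at most $m$ points on any line and at most $p$ points on any plane. \end{lemma}

To see this, note first that sets of size $1$ or $p^3$ tile. If $m=1$, then $E$ meets each plane of some parallel class once, so it tiles. If $m=p$, then $\widehat A$ cannot vanish at all non-zero points. Hence some line through the origin meets $E-E$ only at $0$, and that line is a complement of $E$.

Suppose that a plane contained more than $p$ points of $E$. These points would determine every direction in the plane. Then $\widehat A$ would vanish on a two-dimensional subspace minus the origin, which forces $p^2\mid|A|$, a contradiction. Next, take a line with direction $d$. Since $|A|>p$, there are distinct $a,a'\in A$ with $(a-a')\cdot d=0$. The line lies in a plane with normal $a-a'$, and this plane has exactly $m$ points of $E$. The same arguments apply to $A$.

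\medskip

We shall also need the standard bound for the regularity of a complete intersection in the plane.

\begin{lemma}\label{ci} (Interpolation) Suppose that two coprime polynomials in two variables, of degrees $a$ and $b$, vanish on a finite set $X$. Then every function on $X$ is the restriction of a polynomial of degree at most $a+b$. \end{lemma}

\section{Proof of Theorem \ref{main}}

The main ingredient of parts i) and ii) is a result about direction sets.

\begin{theorem}\label{directions} Let $E\subset\Z_p^3$ have $N=mp$ points, where $2\le m\le p-1$. Suppose that each line contains at most $m$ of them and each plane at most $p$. If a non-zero homogeneous polynomial of degree $j$ vanishes on $E-E$, then $j>c\sqrt N$, where $0<c\le1/3$ is an absolute constant. \end{theorem}

\begin{remark} The exponent $1/2$ is the natural one. A cube $\{1,\dots,n\}^3$ determines $O(n^3)$ directions, and these lie on a curve of degree $O(n^{3/2})$. \end{remark}

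\begin{theorem}\label{curve} For every $c>0$ there is a $C$ with the following property. If $E\subset\F^3$ has $N$ points, and $\sum_{x\in E}f(x)=0$ for all polynomials $f$ of degree at most $c\sqrt N$, then $E$ lies on a curve of degree at most $C\sqrt N$. \end{theorem}

These two theorems are proved in Sections \ref{secdirections} and \ref{seccurve}. To deduce part i), let $A$ be a spectrum of $E$, and write $N=|E|=mp$ as in Lemma \ref{basic}. In the manner of Lov\'asz and Schrijver (\cite{LS81}), consider the power sums
$$S_k(\xi)=\sum_{x\in E}(x\cdot\xi)^k,\qquad 1\le k\le c\sqrt N,$$
as polynomials over $\Z_p$. Here $k\le p/3$, so $k\le p-2$. If $a,a'\in A$ are distinct, equidistribution gives
$$S_k(a-a')=m\sum_{t\in\Z_p}t^k=0.$$
Thus $S_k$ vanishes on $A-A$. By Lemma \ref{basic} and Theorem \ref{directions}, applied to $A$, it is the zero polynomial. The multinomial coefficients of order $k$ are non-zero modulo $p$, so every monomial of degree $k$ sums to zero over $E$. Constants do too, because $p\mid N$. This proves part i).

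Part i) and Theorem \ref{curve} show that a spectral set as in part ii) tiles. The converse implication is contained in part iii).

\medskip

We turn to parts iii) and iv). Let $P=\Z_{p^a}\times\Z_p$, identified with its dual through the pairing $e^{2\pi i(x\xi/p^a+y\eta/p)}$.

\begin{theorem}\label{pgroup} Let $f:P\to\Z$, and suppose that $p^v$ is the exact power of $p$ dividing $\sum f\ne0$. Then there is a set $T\subset P$ with $|T|\ge|P|/p^v$ such that $\widehat f$ has no zeros in $T-T$. \end{theorem}

We say that a group has \emph{universal spectra} if, for each tile, all of its complements share a spectrum. In such a group every tile is spectral, since every tile is a complement of another.

\begin{theorem}\label{slab} Let $H$ be a finite abelian group, let $q$ be a prime not dividing $|H|$, and let $b\ge1$. If $H\times\Z_{q^{b-1}}$ has universal spectra, then so does $H\times\Z_{q^b}$. \end{theorem}

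The proofs are given in Sections \ref{secpgroup} and \ref{secslab}. By Theorem \ref{slab}, part iii) follows once we know that $P$ and $\Z_p^3$ have universal spectra.

Let $B$ be a tile. If $E$ is a complement of $B$, then $\widehat E$ vanishes at every non-zero point where $\widehat B$ does not. It is therefore enough to find $|G|/|B|$ characters whose differences avoid the zeros of $\widehat B$.

In $P$, Theorem \ref{pgroup} provides them. In $\Z_p^3$, the cases $|B|=1$ and $|B|=p^3$ are trivial. If $|B|=p^2$, take the line spanned by some $\xi\ne0$ with $\widehat B(\xi)\ne0$. If $|B|=p$, take the plane orthogonal to the difference of two points of $B$. No $\xi$ in this plane equidistributes $B$. This proves part iii).

\medskip

For part iv) we use the following result.

\begin{theorem}\label{eliminate} (\cite[Corollary 2.4]{TZ26}) Let $(E,A)$ be a spectral pair in $H\times\Z_q$, where $q$ is an odd prime dividing neither $|H|$ nor $|E|$. Then $E$ and $A$ project injectively to $H$ and $\widehat H$, and their images form a spectral pair. \end{theorem}

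Let $(E,A)$ be a spectral pair in $\Z_p\times\Z_{p^an}\cong P\times\Z_n$. If $E$ projects injectively onto a tile of a quotient group, then $E$ tiles. By Theorem \ref{eliminate} we may therefore remove the primes of $n$ that do not divide $|E|$, and assume that $n$ divides $|E|$.

Let $f$ be the projection of $A$ to $P$, counted with multiplicity, and let $T$ and $v$ be as in Theorem \ref{pgroup}. If two distinct points of $E$ differ by $(g,0)$, then $\widehat f(g)=0$, so $g\notin T-T$. Hence the translates of $E$ by $T\times\{0\}$ are disjoint. Since
$$|E|\,|T|\ge p^vn\cdot|P|/p^v=|P|\,n,$$
they fill the group. Together with part iii), this proves part iv).

\section{Proof of Theorem \ref{directions}}\label{secdirections}

Suppose that a non-zero form $G$ of degree $j\le c\sqrt N$ vanishes on $E-E$, with $c$ small. Note that $m<\sqrt N<p$, and that $p\ge1/c$ is large. Lines and planes over an extension field also contain at most $m$ and $p$ points of $E$, respectively.

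Each pair of distinct points of $E$ has its direction on a component of the projective curve $G=0$. We shall count the pairs belonging to non-linear and to linear components separately, and find that there are too few.

\begin{lemma}\label{sparse} An irreducible curve $\Gamma$ of degree $\delta$, over any algebraically closed extension of $\Z_p$, contains at most $\delta\sqrt N$ points of $E$. \end{lemma}

This is clear for lines. Suppose that $\delta\ge2$ and that $\Gamma$ has more points than this, so that $\delta<\sqrt N<p$. By B\'ezout's theorem, $G(y-e)$ vanishes for all $y\in\Gamma$ and $e\in E$. A second application shows that $G$ vanishes on $\Gamma-\Gamma$.

The map sending $(y,y')\in\Gamma\times\Gamma$ to the direction of $y-y'$ is then not dominant, so its Jacobian vanishes. This says that the tangent lines at $y$ and $y'$ are coplanar. The projection of $\Gamma$ from a general tangent line is thus a rational function with zero derivative. Its degree is less than $p$, so it is constant, and $\Gamma$ lies in a plane.

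Choose coordinates in which this plane is $y_3=0$. At least $N/2$ points of $E$ lie outside it. For each such point $e$, the curve $((e_1,e_2)-\Gamma)/e_3$ is a component of $G(u_1,u_2,1)=0$.

The number of points $e$ giving the same component is at most the order of the group of maps $y\mapsto\lambda y+b$ that preserve $\Gamma$. This group contains no non-trivial translation, since otherwise $\Gamma$ would have $p>\delta$ collinear points. It is therefore abelian, and consists of homotheties with a common centre. Its orbits are collinear, so its order is at most $\delta$.

We have found at least $N/(2\delta)$ components of degree $\delta$. Hence $j\ge N/2$, a contradiction.

\medskip

Now fix a non-linear irreducible component $\mathcal C$ of $G=0$ over $\F$. Choose coordinates over $\F$ in which every direction determined by $E$ has non-zero third coordinate. Let $K$ be the function field of $\mathcal C$, and let $x=(x_1,x_2,1)\in K^3$ be its generic point.

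Since $\deg\mathcal C<p$, the derivation $\partial=d/dx_1$ of $K$ over $\F$ is defined. We also denote it by a prime. We have $x_2''\ne0$, because otherwise a general tangent line would meet $\mathcal C$ with multiplicity at least $p$. Thus $x,x',x''$ are linearly independent. The projection along $x$,
$$\pi(y)=(s,t)=(y_1-x_1y_3,\ y_2-x_2y_3),$$
is injective on $E$.

The proof of the next lemma differentiates in the centre of projection. It is in the spirit of the flecnode argument of \cite{GK15}.

\begin{lemma}\label{lift} An irreducible plane curve $\Phi(s,t)=0$ of degree $\delta$ over $\overline K$ contains at most $5\delta\sqrt N$ points of $\pi(E)$. \end{lemma}

Suppose not, and let $E'\subset E$ be the set of points projecting to the curve. Then $\delta<\sqrt N/5<p/5$ and $|E'|>25\delta^2$.

If $\delta=1$, then $E'$ lies in a plane parallel to $x$. Since $\mathcal C$ is not a line, this plane is not defined over $\F$. So $E'$ is collinear and $|E'|\le m$, a contradiction. We may thus assume that $\delta\ge2$. Up to a scalar, $\Phi$ is the only polynomial of degree at most $\delta$ vanishing on $\pi(E')$, so we may take its coefficients in $K$.

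Put $R(y)=\Phi(\pi(y))\in K[y]$, and let $\partial$ act on coefficients. The points of $E'$ have coordinates in $\F$, so all the polynomials $\partial^nR$ vanish on $E'$. They have degree at most $\delta$, and
$$\partial R=(\partial\Phi)(s,t)-y_3\Psi(s,t),\qquad\text{where }\Psi=\Phi_s+x_2'\Phi_t.$$
Here $\Psi\ne0$. Otherwise, as $\delta<p$, the polynomial $\Phi$ would depend on a single linear form and would be reducible.

On the set $\Psi\ne0$, the equations $R=\partial R=0$ define an irreducible curve. Let $\Gamma$ be its closure. It is mapped birationally by $\pi$ onto $\Phi=0$, and it contains all but at most $\delta^2$ points of $E'$.

In the coordinates $s,t,y_3$, the polynomial $\partial^2R$ has degree at most $2$ in $y_3$. Substituting $y_3=\partial\Phi/\Psi$ and multiplying by $\Psi^2$ gives a polynomial in $s,t$ of degree at most $3\delta$. It vanishes at more than $24\delta^2$ points of $\Phi=0$, so it is divisible by $\Phi$. Hence $\partial^2R$ vanishes on $\Gamma$.

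Once $\Psi$ is inverted, the prime ideal of $\Gamma$ in $K[y]$ is generated by $R$ and $\partial R$. It follows that this ideal is stable under $\partial$. Every $\partial^nR$ therefore vanishes on $\Gamma$.

We claim that $x$ is not a point at infinity of $\Gamma$. Let $R_\delta$ be the homogeneous part of $R$ of degree $\delta$. It suffices to find $\nu$ with $(\partial^\nu R_\delta)(x)\ne0$. Over a separable extension of $K$, write $R_\delta=\ell_1\cdots\ell_\delta$, where the $\ell_i$ are non-zero linear forms with $\ell_i(x)=0$. Differentiating this identity gives
$$(\partial\ell_i)(x)=-\ell_i(x').$$
If this is zero, then differentiating again gives $(\partial^2\ell_i)(x)=\ell_i(x'')\ne0$. So the least $\nu_i$ with $(\partial^{\nu_i}\ell_i)(x)\ne0$ is $1$ or $2$. For $\nu=\sum\nu_i\le2\delta<p$, the Leibniz rule yields
$$(\partial^\nu R_\delta)(x)=\frac{\nu!}{\prod_i\nu_i!}\prod_i(\partial^{\nu_i}\ell_i)(x)\ne0,$$
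which proves the claim.

A birational projection from a point off a curve preserves its degree, so $\deg\Gamma=\delta$. By Lemma \ref{sparse}, $|E'|\le\delta^2+\delta\sqrt N$. This contradiction proves the lemma.

\medskip

The following count may be viewed as a determinantal form of the genus bounds used in \cite{K15}.

\begin{proposition}\label{nonlinear} At most $32N^{3/2}\deg\mathcal C$ ordered pairs of distinct points of $E$ have their direction on $\mathcal C$. \end{proposition}

We first interpolate on $\pi(E)$. By counting dimensions, some square-free polynomial $f=\prod\Phi_i$ of degree at most $\sqrt{2N}$ vanishes on $\pi(E)$. Here the $\Phi_i$ are irreducible over $\overline K$, of degrees $\delta_i$.

Let $r=\lceil12\sqrt N\rceil$. Modulo $\Phi_i$, the polynomials of degree at most $r$ form a space of dimension at least $\delta_ir/2$. By Lemma \ref{lift}, one of them, say $g_i$, vanishes on the points of $\pi(E)$ lying on $\Phi_i=0$ and is not divisible by $\Phi_i$. Then $\sum_i g_if/\Phi_i$ vanishes on $\pi(E)$ and is coprime to $f$. By Lemma \ref{ci}, polynomials of degree at most $16\sqrt N$ give all functions on $\pi(E)$.

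We can therefore choose monomials $\mu_1,\dots,\mu_N$ of degree at most $16\sqrt N$ for which
$$\Delta(u_1,u_2)=\det\big(\mu_\alpha(e_1-u_1e_3,\ e_2-u_2e_3)\big)_{e\in E,\ 1\le\alpha\le N}$$
does not vanish identically on $\mathcal C$. This is a polynomial over $\F$ of degree at most $16N^{3/2}$.

Consider a line with direction $(d,1)$, where $d\in\F^2$, that contains $n$ points of $E$. The corresponding rows of the matrix are the values of
$$z\longmapsto\big(\mu_\alpha(w-z(u-d))\big)_\alpha$$
at the $n$ distinct heights $z=e_3$, for a fixed $w\in\F^2$. Replace these rows by their divided differences in $z$ of orders $0,1,\dots,n-1$. The difference of order $i$ vanishes to order at least $i$ at $u=d$. The line thus contributes $\binom n2$ to the multiplicity of $\Delta$ at $d$.

Doing this for all lines with direction $(d,1)$, we see that the multiplicity of $\Delta$ at $d$ is at least the number of unordered pairs with that direction. The proposition now follows from B\'ezout's theorem.

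\medskip

For the linear components we use the Szemer\'edi--Trotter theorem in positive characteristic. See also \cite{MX26} for prime fields.

\begin{theorem}\label{st} (\cite{Le26}) In the plane over any field of characteristic $p$, the number of incidences between $a$ points and $b$ lines is $\lesssim(ab)^{2/3}+a+b+ab/p$. \end{theorem}

If each point lies on at least $k$ of the lines, then $a\le I/k$, where $I$ is the number of incidences. Hence, for a suitable absolute constant $C_0$,
\begin{equation}\label{rich}
I\lesssim b^2/k^2+b\qquad\text{whenever }k\ge C_0(1+b/p).
\end{equation}
The dual statement holds as well.

\begin{proposition}\label{linear} If $c$ is small enough, then at most $\frac34N^2$ ordered pairs of points of $E$ have their direction on a linear component of $G=0$. \end{proposition}

The linear components correspond to at most $j$ classes of parallel planes. Let $\mathcal P$ be the set of planes in these classes, and put $n_\Pi=|E\cap\Pi|$. It suffices to bound $\sum_{\Pi\in\mathcal P}n_\Pi^2$.

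For a power of two $w>1/(20j)$, let $\mathcal P_w$ consist of the planes in $\mathcal P$ with $wN\le n_\Pi<2wN$. We claim that
\begin{equation}\label{dyadic}
\sum_{\Pi\in\mathcal P_w}n_\Pi^2\lesssim\Big(w+\frac1{w^2N}+\frac1{wp}\Big)N^2.
\end{equation}
Both $w^2N$ and $wp$ are as large as we please when $c$ is small.

Let $\tau_e$ be the number of planes of $\mathcal P_w$ through $e\in E$, and let $\tau$ be its average over $E$. Put $Q=|\mathcal P_w|$. Then $Q\le\tau/w$, and the left side of \eqref{dyadic} is at most $2\tau wN^2$. So we need to prove that
\begin{equation}\label{taubound}
\tau\lesssim1+\frac1{w^3N}+\frac1{w^2p}.
\end{equation}
We may assume that $\tau$ exceeds a large constant.

The planes of $\mathcal P_w$ through $e$ form $\tau_e\le j<p$ points of a projective plane. Those containing a given line through $e$ are collinear there. Apply the dual of \eqref{rich} and sum over dyadic values of $k$. This shows that $\lesssim\tau_e^2/k_0$ ordered pairs of these planes meet in a line lying in between $k_0$ and $\tau_e/k_0$ planes of $\mathcal P_w$. Fix the absolute constant $k_0\ge2C_0$ so that this number is at most $\tau_e^2/4$.

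Call a line \emph{thin} if it lies in fewer than $k_0$ planes of $\mathcal P_w$. Every point $e$ with $\tau_e\ge\tau/2$ is then of one of two types. Either at least $\tau_e^2/2$ ordered pairs of planes through $e$ meet in a thin line, or some line $L_e$ through $e$ lies in more than $\tau_e/k_0$ planes. These points have $\sum\tau_e\ge\tau N/2$, so one of the following cases occurs.

\begin{itemize}
\item Case 1: the points of the first type have $\sum\tau_e\ge\tau N/4$. Then there are at least $\tau^2N/16$ triples $(e,\Pi,\Pi')$ such that $\Pi\cap\Pi'$ is a thin line through $e$. Each plane $\Pi$ contains at most $2wN$ points of $E$ and at most $Q$ such lines, and each of these lines comes from fewer than $k_0$ planes $\Pi'$. Applying Theorem \ref{st} in each $\Pi$ gives
$$\tau^2N\lesssim\frac\tau w\Big((\tau N)^{2/3}+wN+\frac\tau w+\frac{\tau N}p\Big).$$
That is,
$$1\lesssim\frac1{(w^3N\tau)^{1/3}}+\frac1\tau+\frac1{w^2N}+\frac1{wp}.$$
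The last two terms are small, and \eqref{taubound} follows.

\item Case 2: the points of the second type have $\sum\tau_e\ge\tau N/4$. A line contains at most $m$ points of $E$. The distinct lines $L_e$ thus have at least $\tau N/(4k_0m)=\tau p/(4k_0)$ incidences with $\mathcal P_w$. Each of them lies in at least $k=\tau/(2k_0)$ planes, and $k\ge C_0(1+Q/p)$ because $\tau$ and $wp$ are large. Intersect the configuration with a general plane over $\F$ and apply \eqref{rich}. We get $\tau p\lesssim w^{-2}+\tau/w$. Since $wp$ is large, \eqref{taubound} follows again.
\end{itemize}

This proves \eqref{dyadic}. Summing it over $w$, we see that the planes with $N/(10j)\le n_\Pi\le\varepsilon N$ contribute $\lesssim(\varepsilon+c)N^2$ to $\sum n_\Pi^2$. Fix $\varepsilon$ so that this contribution is at most $N^2/10$ for all small $c$. The planes with $n_\Pi<N/(10j)$ contribute at most $N^2/10$, because $\sum_{\Pi\in\mathcal P}n_\Pi\le jN$.

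It remains to treat the planes with $n_\Pi>\varepsilon N$. Any two of them share at most $m=N/p$ points of $E$. Since $p$ is large, inclusion-exclusion shows that there are fewer than $\lceil2/\varepsilon\rceil$ of them, and that their numbers $n_\Pi$ add up to at most $1.1N$. As $n_\Pi\le p\le N/2$, they contribute at most $0.55N^2$. The proposition follows.

\medskip

Propositions \ref{nonlinear} and \ref{linear} together give $N(N-1)\le(\frac34+32c)N^2$. This is false when $c$ is small, and Theorem \ref{directions} is proved.

\section{Proof of Theorem \ref{curve}}\label{seccurve}

The hypothesis is a Cayley--Bacharach condition. See \cite{LU22} for results of this kind on much smaller sets. Constants in this section depend on $c$. We may assume that $N$ is large, since $E$ lies on $N$ lines.

Let $l=\lfloor c\sqrt N/12\rfloor$. Let $I_n$ be the space of polynomials of degree at most $n$ vanishing on $E$, and let $V_n\subset\F^3$ be its zero set. For an algebraic set $W$, let $h_W(n)$ be the dimension of the space of restrictions to $W$ of polynomials of degree at most $n$. Then
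\begin{equation}\label{hilbert}
h_W(n)\le N\qquad\text{whenever }W\subset V_n.
\end{equation}
In particular, $V_l\ne\F^3$.

Let $S$ be the union of the two-dimensional components of $V_l$. It has degree $D\le l$, and
$$h_S(l)=\binom{l+3}3-\binom{l-D+3}3\ge\frac{Dl^2}6.$$
By \eqref{hilbert}, $D$ is bounded.

Let $\Gamma$ be the union of the one-dimensional components of $V_{4l}$ that are not contained in $S$, and suppose that it is non-empty. Dividing the elements of $I_l$ by their greatest common divisor, we find two coprime polynomials of degree at most $l$ that vanish on $\Gamma$. A general plane meets $\Gamma$ in $\deg\Gamma$ points. By Lemma \ref{ci}, these impose independent conditions on polynomials of degree $n\ge2l$. Hence $h_\Gamma(n)-h_\Gamma(n-1)\ge\deg\Gamma$ for such $n$, and \eqref{hilbert} gives
$$2l\deg\Gamma\le h_\Gamma(4l)\le N.$$
So $\deg\Gamma=O(\sqrt N)$.

We claim that $E\subset S\cup\Gamma$. If not, some $e\in E$ is an isolated point of $V_{4l}$. It is then an isolated common zero of three general elements $f_1,f_2,f_3$ of $I_{4l}$. Write
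$$f_i(x)-f_i(y)=\sum_{k=1}^3a_{ik}(x,y)(x_k-y_k),\qquad\deg a_{ik}<4l,$$
and put $\Theta(x,y)=\det(a_{ik})$. Let $\mathcal O$ be the local ring of $\F[y]/(f_1,f_2,f_3)$ at $e$.

The element $\Theta(e,y)$ generates the socle of the complete intersection $\mathcal O$ (see \cite[Exercise 21.23]{E95}), so it is non-zero. For any other point $e'\in E$, Cramer's rule gives $(e_k'-y_k)\Theta(e',y)=0$ in $\mathcal O$ for each $k$. One of the factors $e_k'-y_k$ is a unit, so $\Theta(e',y)=0$ in $\mathcal O$.

Choose a linear functional $\lambda$ on $\mathcal O$ with $\lambda(\Theta(e,\cdot))=1$. The polynomial $f(x)=\lambda(\Theta(x,\cdot))$ has degree less than $12l\le c\sqrt N$. It equals $1$ at $e$ and $0$ on the rest of $E$. This contradicts the hypothesis and proves the claim.

Finally, each irreducible component $S'$ of $S$ has $h_{S'}(n)\ge n^2/2$. So some polynomial of degree $O(\sqrt N)$ vanishes on $E$ but not on $S'$. Since $D$ is bounded, $E\cap S$ lies on a curve of degree $O(\sqrt N)$. Its union with $\Gamma$ is the required curve.

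\section{Proof of Theorem \ref{pgroup}}\label{secpgroup}

Write
$$F(X,Y)=\sum_{x,y}f(x,y)X^xY^y=\sum_{y=0}^{p-1}F_y(X)Y^y,$$
and put $\zeta_i=e^{2\pi\sqrt{-1}/p^i}$ and $\omega=\zeta_1$. An element $(p^{a-i}u,\eta)$ of $P$, with $1\le i\le a$ and $p\nmid u$, is said to have \emph{level} $i$ and \emph{slope} $\eta/u\in\Z_p$. By Galois conjugation, $\widehat f$ vanishes at such an element if and only if its slope belongs to
$$Z_i=\{\sigma\in\Z_p:F(\zeta_i,\omega^\sigma)=0\}.$$
Call the level $i$ \emph{empty} if $Z_i=\emptyset$, \emph{full} if $Z_i=\Z_p$, and \emph{partial} otherwise. At a full level, every $F_y$ vanishes at $\zeta_i$.

If an integer polynomial vanishes at $r$ of the numbers $\zeta_i$, then its value at $1$ is divisible by $p^r$, because each of the corresponding cyclotomic polynomials equals $p$ at $1$. There are two cases.

\begin{itemize}
\item Case 1: no level is partial. Let $r$ be the number of full levels, so that $p^r$ divides every $F_y(1)$. Let
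$$T_0=\Big\{\sum_{i\text{ empty}}t_i(p^{a-i},0):0\le t_i<p\Big\}.$$
It has $p^{a-r}$ elements, and its non-zero differences have empty levels. If $\widehat f(0,1)\ne0$, take $T=T_0+(\{0\}\times\Z_p)$, which has size $|P|/p^r\ge|P|/p^v$. If $\widehat f(0,1)=0$, then the numbers $F_y(1)$ are all equal. In that case $v\ge r+1$, and we take $T=T_0$.

\item Case 2: some level is partial. Let $k$ be the largest such level, and choose $\sigma\in Z_k$ and $\sigma'\notin Z_k$. Let $J$ consist of the levels $i<k$ with $0\in Z_i$, together with the full levels $i>k$. The polynomial $F(X,X^{\sigma p^{k-1}})$ vanishes at $\zeta_i$ for every $i\in J\cup\{k\}$. Hence $v\ge|J|+1$. Take
$$T=\Big\{t_k(p^{a-k},\sigma')+\sum_{i\notin J\cup\{k\}}t_i(p^{a-i},0):0\le t_i<p\Big\},$$
which has size $|P|/p^{|J|+1}$. A non-zero difference of its elements has a level $i\notin J$. If $i<k$, its slope is $0\notin Z_i$. If $i=k$, its slope is $\sigma'\notin Z_k$. If $i>k$, the level is empty.
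\end{itemize}

In both cases $\widehat f$ has no zeros in $T-T$.

\section{Proof of Theorem \ref{slab}}\label{secslab}

The first step is the slab reduction of \cite{LL22}. We prove it by a congruence and positivity, following the strategy used for cyclic groups in \cite{P26}.

Let $L=q^{b-1}$. For $E\subset H\times\Z_{qL}$, let $\overline E$ be its projection to $H\times\Z_L$, counted with multiplicity. Let $E^\flat$ be the projection of the slab $E\cap(H\times\{0,\dots,L-1\})$. For a set or function $E$, a character $\chi\in\widehat H$ and a point $x$ of the second factor, put $E_\chi(x)=\sum_{h}\chi(h)E(h,x)$. The trivial character is denoted by $1$.

Let $(E,B)$ be a tiling pair. The product $\widehat E\,\widehat B$ vanishes at $(\chi,\psi)$ when $\psi$ has order $qL$. The polynomial $1+X^L+\dots+X^{(q-1)L}$ is irreducible over the field of $|H|$-th roots of unity. Therefore
\begin{equation}\label{periodic}
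\text{for each }\chi,\text{ one of }E_\chi\text{ and }B_\chi\text{ has period }L.
\end{equation}

\begin{lemma}\label{slablemma} If $E_1$ has period $L$, then $(E^\flat,\overline B)$ is a tiling pair in $H\times\Z_L$. \end{lemma}

To prove this, put $W=E^\flat*\overline B-1$, and note that $\overline E*\overline B=q$. If $E_\chi$ has period $L$, then $E^\flat_\chi=\overline E_\chi/q$, and so $W_\chi=0$. Otherwise $\chi\ne1$, and \eqref{periodic} gives $\overline B_\chi=qB^\flat_\chi$.

In both cases, all values of $W_\chi$ are $q$ times algebraic integers. Since $q\nmid|H|$, Fourier inversion shows that $W\equiv0\pmod q$. As $W\ge-1$, this forces $W\ge0$. Finally, $W_1=0$ shows that $W$ has sum zero, so $W=0$.

\medskip

Now fix a tile $B$ of $H\times\Z_{qL}$. We look for a spectrum common to all of its complements $E$.

\begin{itemize}
\item Case 1: $B_1$ has period $L$. By Lemma \ref{slablemma}, each $E$ projects injectively onto a complement of $B^\flat$. These complements share a spectrum, and it pulls back to a spectrum of every $E$.

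\item Case 2: $B_1$ does not have period $L$. By \eqref{periodic}, every $E_1$ does. So every $E^\flat$ is a complement of $\overline B$. Let $A_0\subset\widehat H\times\Z_L$ be a spectrum shared by the complements of $\overline B$, and put
$$A=\{(\chi,qs+t):(\chi,s)\in A_0,\ 0\le t<q\}.$$
Then $|A|=q|E^\flat|=|E|$.

Let $(\chi,s)$ be a non-zero element of $A_0-A_0$. The translates of $E$ are also complements of $B$, so
$$\sum_{x=z}^{z+L-1}E_\chi(x)e^{2\pi isx/L}=0\qquad\text{for every }z.$$
Adding these identities for $z=0,L,\dots,(q-1)L$ gives $\widehat E(\chi,qs)=0$. Subtracting the identities for $z$ and $z+1$ shows that $E_\chi$ has period $L$. Hence $\widehat E(\chi,r)=0$ whenever $q\nmid r$. This last conclusion also holds for $\chi=1$. Thus $\widehat E$ vanishes at every non-zero element of $A-A$, and $A$ is a spectrum of $E$.
\end{itemize}

Theorem \ref{slab} is proved.

\end{document}
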